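# Ortho-radial drawing by one sweep: a short proof and a linear-time algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niedermann, Rutter and Wolf proved that an ortho-radial representation can be tested for validity, rectangulated and drawn in quadratic time. We give a short proof that uses only elementary plane topology and the theorem of turning tangents. The algorithm is a sweep with two rules. With a standard data structure, it tests validity and produces a drawing in linear time, improving Chang's $O(n\log n)$ bound.

## 1. Introduction

An ortho-radial drawing is a crossing-free drawing of a graph on a standing cylinder in which every edge is horizontal or vertical. An ortho-radial representation prescribes the angles of such a drawing but not the lengths. It is *valid* if it has no strictly monotone cycle. Definitions are in Section 2.

**Previous results.** Barth, Niedermann, Rutter and Wolf [1] proved that validity characterizes the drawable representations. Niedermann, Rutter and Wolf [2] then proved the following theorem; see also the joint journal version [3].

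**Theorem 1.** *Let $\Gamma$ be an ortho-radial representation of a graph with $n$ vertices. In $O(n^2)$ time one can decide whether $\Gamma$ is valid, and compute*

- *a strictly monotone cycle if $\Gamma$ is not valid;*
- *a drawing of $\Gamma$, and a rectangulation with $O(n)$ vertices, if $\Gamma$ is valid.*

Their proof builds on the augmentation lemmas and flow networks of [1]. It adds a constrained depth-first search and a two-phase augmentation procedure.

Chang [4] replaced this approach by a greedy algorithm that draws horizontal segments from top to bottom. It tests validity and draws in $O(n\log n)$ time, the best previous bound that I know of. His proof reduces to biconnected simple graphs and inserts virtual edges to obtain a "good sequence" of segments. If this fails, it extracts a monotone cycle that avoids the virtual edges. He also treats an unspecified reference edge, which we do not consider.

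**What is new.** We give a short proof of Theorem 1 that uses no result of [1–4]. The idea of placing segments greedily from the top is Chang's. The simplification comes from a new analysis, in two steps.

1. Every representation, valid or not, can be drawn with curved edges of total turning zero. The facts we need about rotations and labels then follow from the theorem of turning tangents.
2. At each stage of the sweep we read a list of odd integers off the boundary of the undrawn part. A change from negative to positive gives a segment that can be drawn next. If there is no such change, the boundary contains a strictly monotone cycle.

The sweep needs no virtual edges, flows or reduction to biconnected graphs. It adds only one pendant edge at the start. The rectangulation is read off from the finished drawing.

Sections 2–6 prove Theorem 1. Section 7 shows that the same algorithm gives a new bound.

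**Theorem 2.** *On a word RAM, the validity test and the computation of a strictly monotone cycle or a drawing take $O(n)$ time.*

## 2. Definitions

We work on the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$. Its top end corresponds to the outside of the ortho-radial grid and its bottom end to the centre. Angles are measured in right angles, and right turns are positive. A *dart* is an edge together with a direction of traversal.

Let $G$ be a connected plane graph of maximum degree at most four. An *ortho-radial representation* $\Gamma$ specifies:

- an outer face $f_o$ and a central face $f_c$, possibly equal;
- a reference dart $e^*$ with $f_o$ on its left;
- an angle $\alpha(c)\in\{1,2,3,4\}$ for each corner $c$.

The angles at each vertex sum to 4, and each face $f$ satisfies

$$\sum_{c\text{ corner of }f}(2-\alpha(c))=4-4[f=f_o]-4[f=f_c].\tag{1}$$

The *rotation* $\operatorname{rot}(W)$ of a walk $W$ is the sum of its turns. A left turn counts $-1$, going straight $0$, a right turn $1$, and a reversal $2$. **Facial walks are always traversed with the face on the left.**

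A simple cycle $C$ is *essential* if it separates $f_o$ from $f_c$. We direct it with $f_c$ on its right. Choose a path $P$ from the head of $e^*$ that meets $C$ only in its last vertex $v$. The *label* of a dart $e$ of $C$ is

$$\ell_C(e)=\operatorname{rot}(e^*+P+C[v,e]).$$

If $P$ begins by going back along $e^*$, our value for the reversal is that of [3]. Lemma 4 will show that the label does not depend on $P$.

The cycle $C$ is *strictly monotone* if its labels are all nonnegative or all nonpositive, and not all zero. The representation is *valid* if it has no such cycle.

A *rectangulation* is a valid representation that extends $\Gamma$ to a supergraph of a subdivision of $G$ and has the following faces. The outer and central faces have only straight angles. Every other face has four right angles and otherwise straight angles.

**The root.** Subdivide $e^*$. At the new vertex attach a pendant *root edge* on the left of $e^*$, perpendicular to it, and call its free end $r$. This preserves (1). From now on $G$ includes the root edge. The definition of labels becomes

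$$\ell_C(e)=1+\operatorname{rot}(Q),\tag{2}$$

where $Q$ follows a simple path from $r$ until it first meets $C$, and then follows $C$ up to and including $e$.

A *drawing* of $\Gamma$ is an embedding of $G$ in the cylinder such that:

- the cyclic orders and angles at the vertices are as prescribed;
- $f_o$ contains the top end and $f_c$ contains the bottom end;
- $r$ is the unique highest point, and the root edge leaves it straight down;
- every edge is horizontal or vertical.

Erasing the root edge gives an ortho-radial drawing in the usual sense, with $e^*$ pointing right. We call the horizontal circle through $r$ the *rim*.

## 3. Rotation is turning

Curves are piecewise smooth and have no cusps. The *turning* $\operatorname{turn}(\gamma)$ of a curve is the total signed change of its heading. By the theorem of turning tangents [5], a clockwise simple closed curve in the plane has turning 4. We use three standard consequences.

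- **(T1)** A simple closed curve on the cylinder has turning $4$ if it bounds a disc on its right, $-4$ if it bounds a disc on its left, and $0$ if it separates the two ends.
- **(T2)** A simple curve on the cylinder that starts at its highest point and ends at its lowest point, heading straight down at both, has turning $0$.
- **(T3)** Suppose a simple curve in the plane leaves a horizontal line straight down, stays below it, and returns to it straight up. Its turning is $-2$ if it ends to the right of its start, and $2$ otherwise.

Each follows by lifting the curve to the plane and, if it is not closed there, closing it with a rectangular detour. A closed curve that separates the ends is first cut at a highest point.

The *shadow* of a facial walk, or of a piece of one, is the simple curve obtained by pushing it slightly into its face. The turning of the shadow is the rotation of the walk plus the turnings of its darts.

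A *flexible drawing* is defined like a drawing, except that an edge may be any smooth curve of turning $0$ that is straight near its ends. In a flexible drawing, the rotation of a path equals its turning.

**Lemma 3.** *Every representation has a flexible drawing.*

*Proof.* Take a smooth embedding with the prescribed faces and with the root edge descending from a highest point $r$. Bend the edges near the vertices so that they are straight there and form the prescribed angles. Let $t(uv)=-t(vu)$ be the turning of the dart $uv$.

By (1) and (T1), the rotation of each closed facial walk equals the turning of its shadow. So $t$ sums to zero around every face, and therefore around every cycle. Hence $t(uv)=p(u)-p(v)$ for some real function $p$ on the vertices with $p(r)=0$.

Rotate a small disc around each vertex $v$ clockwise through the angle $p(v)$, dragging the edges along inside a slightly larger disc. This preserves all angles and adds $p(v)-p(u)$ to $t(uv)$. ∎

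Twisting vertices to adjust the turning of edges is a device from the morphing of orthogonal drawings [6].

In a flexible drawing, each dart has the same heading at both ends. By connectivity this heading is right, down, left or up. We call it the *direction* of the dart, and speak of horizontal and vertical edges accordingly. A graph search from the root computes all directions from the angles. The flexible drawing itself is used only in proofs.

**Lemma 4.** *In a flexible drawing, let $e$ be a dart of an essential cycle $C$. Let $U$ be the component of the complement of $C$ that contains the bottom end. Suppose a simple curve $\gamma$ leaves the rim straight down, stays below the rim, avoids $U$, and ends by running along the initial straight piece of $e$. Then*

$$\ell_C(e)=1+\operatorname{turn}(\gamma).$$

*Proof.* From the end of $\gamma$, turn right into $U$. Continue along a simple curve $\beta$ in $U$ that ends with a long vertical descent. By (T2),

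$$1+\operatorname{turn}(\gamma)=-\operatorname{turn}(\beta).\tag{3}$$

Any walk $Q$ as in (2), stopped at the endpoint of $\gamma$, also satisfies the hypotheses on $\gamma$. So (3) holds for $Q$ with the same $\beta$, and $\ell_C(e)=-\operatorname{turn}(\beta)$. ∎

**Corollary 5.** *A representation that has a drawing is valid.*

*Proof.* A drawing is in particular a flexible drawing. Let $e$ be a lowest horizontal dart of an essential cycle $C$. In the preceding proof we can take $\beta$ to be vertical, so $\ell_C(e)=0$.

If $C$ is a horizontal circle, all its labels are $0$. Otherwise $C$ enters the maximal horizontal subpath containing $e$ going down and leaves it going up. These two darts have labels $1$ and $-1$. ∎

## 4. The sweep

A *segment* is a component of the spanning subgraph formed by the horizontal edges. A vertex has at most one edge in each direction. So a segment is either a left-to-right path, possibly a single vertex, or a cycle, which we call a *ring*.

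The *up-edges* and *down-edges* of a segment are the edges that leave its vertices upwards and downwards. Each family is ordered from left to right, cyclically in the case of a ring.

A facial walk moves rightwards along the top side of a segment and leftwards along its bottom side. Let $a,b$ be successive vertical darts of such a walk, so that only horizontal darts lie between them. The rotation from $a$ to $b$ is $-2$, $0$ or $2$. Two cases matter.

- The pair is a *peak* if $a$ goes up, $b$ goes down, and the rotation is $2$. The walk then passes over the whole top side of a path segment that has no up-edges.
- The pair is a *valley* if $a$ goes down, $b$ goes up, and the rotation is $-2$. The valleys are exactly the pairs that descend an up-edge of a segment and ascend the next up-edge to its right.

The algorithm *places* segments one at a time. It maintains the *frontier* $F$, a cyclic list of the edges with exactly one placed endpoint. Initially only the segment $\{r\}$ is placed, and $F$ consists of the root edge. A segment will be placed only when all its up-edges are in $F$. Hence the placed endpoint of a frontier edge is always its upper endpoint.

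The *arc* of $d\in F$ is the facial walk that starts by going down $d$ and stops when it next reaches a placed vertex. It ends by going up some $d'\in F$, possibly $d$ itself. Each frontier edge starts one arc and ends one arc, and different arcs share no dart.

**The algorithm.** Apply the following rules to unplaced segments $S$, in any order, for as long as possible.

> **Rule A.** Suppose $S$ has up-edges, and they appear consecutively in $F$ in their left-to-right order. For a ring, this means that they form the whole cyclic list $F$. Place $S$, and replace its up-edges in $F$ by its down-edges.
>
> **Rule B.** Suppose the arc from $d$ to $d'$ contains a peak $(a,b)$ over $S$.
>
> (i) If the rotation from $d$ to $b$ is $0$, place $S$ and insert its down-edges directly after $d$.
>
> (ii) Alternatively, if the rotation from $a$ to $d'$ is $0$, place $S$ and insert its down-edges directly before $d'$.

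Down-edges are always inserted in their left-to-right order.

**Lemma 6.** *If all segments get placed, a drawing of $\Gamma$ can be computed in $O(n)$ additional time.*

*Proof.* Maintain a cyclic list of columns, initially just the column of $r$. The invariant is that the placed part is drawn without crossings, and the frontier edges hang from it as unobstructed downward rays in the cyclic order $F$.

Put each new segment $S$ on a new row, below all earlier rows. Under Rule A, each vertex with an up-edge takes the column of that edge. Under Rule B, one vertex of $S$ takes a new column directly after that of $d$, or directly before that of $d'$, respectively. Working along $S$, give each remaining vertex a new column directly beside that of an already positioned neighbour in $S$, on the prescribed side.

The vertices of $S$ now appear in the correct order. The only rays that $S$ meets are its own up-edges, which we end there. Its down-edges start new rays in the position specified by the rule. This preserves the invariant.

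Finally, space the columns evenly. Every dart has its prescribed direction, so the cyclic orders and angles are correct. The top end lies in the face at $r$, which is $f_o$. By (1) and (T1), the bottom end then lies in $f_c$. ∎

## 5. A sweep that stops early finds a strictly monotone cycle

Fix a flexible drawing. At any stage, let $H$ be the part of it induced by the unplaced vertices.

A *thread* for $d\in F$ is a simple curve of turning $0$ that leaves the rim straight down, stays below the rim, and ends at the lower endpoint of $d$, heading down. It must meet $H$ only at that endpoint. It may cross the placed part of the flexible drawing, which we regard as erased.

**Lemma 7.** *At every stage, the frontier edges have pairwise disjoint threads whose left-to-right cyclic order on the rim is $F$.*

*Proof.* Initially the root edge is its own thread. When $S$ is placed, we first find one curve $\tau$ of turning $0$ from the rim down to a vertex $v$ of $S$. It will start at the position where the new frontier edges belong.

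- Under Rule A, let $\tau$ be one of the threads ending on $S$, and discard the other threads ending on $S$.
- Under Rule B(i), replace the first and last edges of the arc by their threads. The shadow of the arc then starts on the rim, directly to the right of the thread of $d$. Follow it until it passes directly above a vertex $v$ of $S$, heading right. Since the rotation from $d$ to $b$ is $0$, the turning so far is $-1$. Now turn right and descend to $v$.
- Rule B(ii) is the mirror image of Rule B(i).

For each down-edge of $S$, follow $\tau$, then $S$, then that edge. If $S$ is a ring, always follow it rightwards. Each of these curves has turning $0$, because the turns onto and off $S$ cancel.

Their union is a tree that avoids the remaining threads and meets the new $H$ only at the lower endpoints of the down-edges. Separate the curves into parallel copies in a thin neighbourhood of this tree. They become disjoint threads, which start on the rim in the left-to-right order of the down-edges. ∎

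**Lemma 8.** *If some segment is unplaced and neither rule applies, then $\Gamma$ has a strictly monotone cycle, and one can be found in $O(n)$ time.*

*Proof.* Since $G$ is connected, $F$ is nonempty. Replace the frontier edges by their threads. The shadows of the arcs are then pairwise disjoint curves from the rim to the rim that avoid $H$. The turning of each is the rotation of its arc.

Unroll the cylinder to the plane, and number the lifted threads $t_i$, $i\in\mathbb Z$, from left to right. Let $A_i$ be the lifted arc that starts with $t_i$. Its shadow starts just to the right of $t_i$ and ends just to the left of some $t_j$. Call $A_i$ *forward* if $j>i$ and *backward* otherwise. By (T3), forward arcs have rotation $-2$ and backward arcs have rotation $2$.

If a forward arc $A_k$ ends beyond $t_{k+1}$, its shadow encloses the shadow of the arc that ends at $t_{k+1}$. That arc must then be backward. Thus:

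$$\text{each }A_k\text{ ends at }t_{k+1},\text{ or is backward, or encloses a backward arc.}\tag{4}$$

**Step 1: a chain of arcs.** If there is no backward arc, then by (4) each $A_k$ ends at $t_{k+1}$. In this case take the infinite chain

$$\dots,\ A_{-1},\ A_0,\ A_1,\ \dots$$

Otherwise choose a backward arc $A_j$, ending at $t_i$, with $j-i\ge0$ as small as possible. It encloses $A_i,\dots,A_{j-1}$ and encloses no backward arc. By (4), $A_k$ ends at $t_{k+1}$ for $i\le k<j$. In this case take the finite chain

$$A_j,\ A_i,\ A_{i+1},\ \dots,\ A_{j-1},\ A_j,$$

which contains two copies of $A_j$.

At each *junction* of either chain, one arc goes up a thread and the next goes down the same thread. Give these two darts the values $-1$ and $1$, respectively. Extend the values along each arc of the chain so that differences of values are rotations. This is consistent, because an arc with a junction at both ends has rotation $-2$.

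Let $L$ be the list of the values of the vertical darts along the chain, omitting the junction darts. All its entries are odd.

**Step 2: no negative entry of $L$ is directly followed by a positive entry.** Suppose there is such a pair.

If both entries belong to the same arc of the chain, they differ by at most 2. So they are $-1$ and $1$, and their darts form a peak. The arc starts with value $1$ or ends with value $-1$. Hence Rule B applies, a contradiction.

Otherwise one or more junctions lie between the two entries. Any arc between two of these junctions contributes nothing to $L$, so it is a single valley. The threads at these junctions therefore represent successive up-edges of one segment $S$, and these edges are consecutive in $F$.

The first of these threads is ascended with value $-1$. The preceding vertical dart has a negative value, whereas in a valley it would have value $1$. So $S$ has no up-edge further left. Likewise, the last of these threads is descended with value $1$, and the next vertical dart has a positive value. So $S$ has no up-edge further right. Hence Rule A applies, again a contradiction.

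**Step 3: the cycle.** For the finite chain, $L$ starts with $-3$ and ends with $3$, which contradicts Step 2. So the chain is infinite and periodic. By Step 2 and periodicity, $L$ does not contain both signs. It may be empty.

Delete the threads from one period of the chain. What remains projects to a closed walk in $H$ that winds once around the cylinder. Split this walk at repeated vertices into simple cycles and edges traversed back and forth. At least one of the cycles separates the two ends. Let $C$ be any such cycle.

The shadows of the arcs connect the left side of $C$ to the rim without meeting $C$. So $C$ is directed as an essential cycle should be. For a dart $e$ of $C$, follow the shadow of its arc from the rim and merge into the start of $e$. Lemma 4, applied to this curve, shows that $\ell_C(e)$ is the value of $e$ in the chain.

Suppose $C$ has a vertical dart. The labels of its vertical darts occur in $L$, so they are nonzero and have one sign. The label of each horizontal dart differs by 1 from that of the preceding vertical dart of $C$. Hence $C$ is strictly monotone.

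Otherwise $C$ is a ring and its labels are all equal. It remains to exclude the label $0$. In that case the arcs run along the entire top side of $C$ with value $0$. They can enter and leave that side only by up-edges. So $C$ has up-edges, and each is descended with value $1$ and ascended with value $-1$. Since $L$ does not contain both signs, all these edges are in $F$. The valleys between them are therefore whole arcs, each leading from an edge of $F$ to its successor. So Rule A applies to $C$, a contradiction.

To compute $C$, trace the arcs, split the closed walk using a stack, and select a simple cycle of rotation $0$. By (T1), these are exactly the cycles that separate the ends. This takes $O(n)$ time. ∎

## 6. Proof of Theorem 1

**Testing and drawing.** The sweep places $O(n)$ segments. One scan of the segments and the arcs finds an applicable rule, or shows that there is none, in $O(n)$ time. So the sweep takes $O(n^2)$ time.

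If it places every segment, Lemma 6 gives a drawing, and $\Gamma$ is valid by Corollary 5. Otherwise Lemma 8 gives a strictly monotone cycle.

**Rectangulation.** Add to the drawing the rim and a horizontal circle below everything, each with a vertex in every column. Then consider in turn each vertex of $G-r$ and each vertical direction in which it has no edge yet. Draw an edge in that direction to the first point of the current drawing that it meets, subdividing an edge there if necessary. There are $O(n)$ insertions, and each takes $O(n)$ time by inspecting all edges.

The resulting graph is connected and has $O(n)$ vertices. Its outer and central faces are bounded by the two circles. Every vertex has both vertical edges or both horizontal edges, so every angle is right or straight. By (T1), every other face has exactly four right angles.

As reference dart on the new outer face, take the rightward rim dart entering $r$. By (2), the old cycles keep their labels. The new representation is already drawn, with room for a root edge above its reference dart. It is therefore valid by Corollary 5. ∎

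This also reproves the characterization of [1, 3], in the form that $\Gamma$ is valid if and only if it has a drawing as defined in Section 2. If the root edge is the only up-edge of the segment of $e^*$, Rule A can place that segment first. Then $e^*$ lies on the outermost circle once the root is erased, as required in [4].

## 7. Proof of Theorem 2

Store $F$ as a doubly linked list. Each edge enters and leaves it at most once. Lemmas 6 and 8 take linear time, so it suffices to find applicable rules in $O(n)$ total time.

**Rule A.** Call an up-edge of $S$ *ready* if it lies in $F$ and either it is the last up-edge of the path $S$, or its successor in $F$ is the next up-edge of $S$. Rule A applies exactly when $S$ has up-edges and all are ready. An insertion or deletion in $F$ changes the readiness of $O(1)$ edges. One counter per segment therefore maintains the list of segments to which Rule A applies, in constant time per update.

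**Rule B.** We treat (i); case (ii) is symmetric. For each downward dart $d$, precompute the first peak $(a,b)$ within one lap of its facial walk for which the rotation from $d$ to $b$ is $0$, if there is one.

To do so, write each facial walk out twice and compute its prefix rotations. Scan it backwards, keeping an array that stores, for each value, the nearest peak whose second dart has that prefix rotation. For a face with $k$ darts the array has size $O(k)$, so the preprocessing takes $O(n)$ time in total.

Rule B(i) applies at $d\in F$ exactly when the stored peak lies on the arc of $d$. This means that no placed vertex occurs on the facial walk from the head of $d$ to the tail of $b$. If this test fails, it fails forever, because placed vertices stay placed. If it succeeds, we place the segment of that peak at once, after which the test fails forever. So it suffices to queue each new frontier edge and test it once, provided it is still in $F$.

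**The tests.** Concatenate the doubled facial walks into an array of length $O(n)$. When a vertex is placed, mark its at most eight occurrences. Each test asks whether an interval of this array is unmarked. This is the interval split-find problem, and we recall a standard solution by small blocks, in the spirit of Gabow and Tarjan [7].

Cut the array into blocks of $\Theta(\log n)$ positions, and store the marks of each block in one word. Give each maximal run of wholly unmarked blocks a record holding its endpoints, and let its blocks point to this record. When a block receives its first mark, split its run and give the shorter part a new record. Each block changes its record $O(\log n)$ times. Since there are $O(n/\log n)$ blocks, the total cost is $O(n)$.

An interval is unmarked exactly when its at most two partial blocks contain no mark inside the interval, and its first and last full blocks, if any, belong to the same run. Shifts, masks and a pointer comparison decide this in constant time. Hence the whole sweep takes $O(n)$ time. ∎
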